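\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Dilations and translations: short proofs]
{Short proofs of the Astashkin--Terekhin theorems on bases of dilations and translations in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astashkin and Terekhin determined when the dyadic dilations and translations of $f=\sum_{k\ge0}c_kh_{2^k}$ form a basis equivalent to the Haar system $\{h_n\}$ in $L^p[0,1]$, $1<p<\infty$. We give a short proof of their characterization. For $p\ge2$ it uses Paley's inequality and one telescoping sum. For $1<p<2$ the problem is reduced to $p=2$ by averaging over the doubling map and by a stopping argument. This reduction applies to every integrable $f$ of mean zero, whatever the form of its Haar expansion.
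\end{abstract}

\maketitle

\section{Introduction and main results}

The Haar functions are rescaled copies of the single function $h=\chi_{(0,1/2]}-\chi_{(1/2,1]}$. For $1<p<\infty$ they form an unconditional basis of $L^p_0$, the space of mean zero functions in $L^p[0,1]$. It is natural to ask which other functions generate an equivalent basis in the same way.

\begin{definition}
For $n=2^k+j$, where $k\ge0$ and $0\le j<2^k$, let $I_n=(j2^{-k},(j+1)2^{-k}]$ and
$$
U_nx(t)=\begin{cases}x(2^kt-j),& t\in I_n,\\ 0,& t\notin I_n.\end{cases}
$$
The \emph{dilations and translations} of $f\in L^1_0$ are the functions $f_n=U_nf$, $n\ge1$. The choice $f=h$ gives the Haar system $\{h_n\}_{n\ge1}$.
\end{definition}

Since constants are omitted, a \emph{basis in $L^p$} will mean a basis of $L^p_0$. Two bases of a space are \emph{equivalent} if an automorphism of the space carries one to the other.

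Let $N_d$ be the set of positive integers with exactly $d$ ones in their binary expansion. A function in $L^1_0$ whose Haar coefficients vanish outside $N_d$ is a \emph{Haar chaos of order $d$}. The chaoses of order $d$ that lie in $L^p$ form the closed span $X_d^p$ of $\{h_n\}_{n\in N_d}$ in $L^p$. The \emph{symbol} of a first-order chaos $f=\sum_{k\ge0}c_kh_{2^k}$ is $\hat f(z)=\sum_{k\ge0}c_kz^k$.

We denote by $A_p$ the space of analytic functions $\varphi(z)=\sum_{k\ge0}a_kz^k$ in the disk $|z|<2^{-1/p}$ for which
$$
\|\varphi\|_{A_p}=\Bigl(\sum_{k\ge0}2^{-k}|a_k|^p\Bigr)^{1/p}<\infty .
$$
Its multiplier algebra is $M_p=\{\varphi:\varphi A_p\subset A_p\}$. By the closed graph theorem, each $\varphi\in M_p$ acts boundedly on $A_p$. In \cite{AT} the spaces $X_d^p$, $A_p$ and $M_p$ are written $\mathcal H_{ch}^d\cap L^p$, $A_p^+(\mathbb D_{2^{-1/p}})$ and $M_p^+(\mathbb D_{2^{-1/p}})$.

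In \cite{AT2018}, Astashkin and Terekhin described the first-order chaoses that generate a basis equivalent to the Haar system for all $1<p<\infty$ at once. In \cite{AT} they solved the problem for each individual $p$. Their solution consists of the following two theorems.

\begin{theorem}[{\cite[Theorem 1]{AT}}]\label{t.1}
For $2\le p<\infty$ and $f\in X_1^p$, these four statements are equivalent:

(i) $\{f_n\}_{n\ge1}$ is a basis in $L^p$ equivalent to the Haar system;

(ii) for every $d\ge1$, $\{f_n\}_{n\in N_d}$ is a basis of $X_d^p$ equivalent to $\{h_n\}_{n\in N_d}$;

(iii) $\{f_{2^k}\}_{k\ge0}$ is a basis of $X_1^p$ equivalent to $\{h_{2^k}\}_{k\ge0}$;

(iv) $\hat f\in M_p$ and $1/\hat f\in M_p$.
\end{theorem}

The second theorem is proved in \cite[Theorem 2]{AT} for first-order chaoses. Our argument does not need that hypothesis.

\begin{theorem}\label{t.2}
For an arbitrary $f\in L^1_0$, these two statements are equivalent:

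(a) for some $p\in(1,2]$, $f\in L^p$ and $\{f_n\}$ is a basis in $L^p$ equivalent to the Haar system;

(b) $f\in L^2$ and, for every $p\in(1,2]$, $\{f_n\}$ is a basis in $L^p$ equivalent to the Haar system.
\end{theorem}

The space $A_2$ is the Hardy space $H^2$ of the disk $|z|<2^{-1/2}$. So for a first-order chaos and $1<p\le2$, the criterion is that $\hat f$ and $1/\hat f$ be analytic and bounded in that disk.

The only earlier proofs we know of are those in \cite{AT}. There, Theorem~\ref{t.1} is proved separately for $p=2$ and $p>2$. The second case combines unconditionality of the Haar system with a norm formula for chaoses of all orders, a commutator identity (both from \cite{AT2018}), and the $L^p$ theorem for the sharp function. Theorem~\ref{t.2} is reached through dyadic $H^1$, using its atomic decomposition, its duality with $BMO$, a special test function, and a comparison of spectral radii.

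We prove Theorem~\ref{t.1} by splitting $\mathbb N$ into the chains $\{m,2m,4m,\dots\}$, $m$ odd. On every chain the map $h_n\mapsto f_n$ is multiplication by $\hat f$. The square function of all the earlier chains is constant on the support of the next one, so the estimates for single chains can be added by telescoping. The only result quoted is Paley's inequality. For Theorem~\ref{t.2}, the main observation is that the map $h_n\mapsto f_n$ commutes with composition by the ergodic transformation $t\mapsto2t\bmod1$. This turns an $L^1$ estimate directly into an $L^2$ estimate. No result of \cite{AT2018} or \cite{AT} is assumed. The devices we use are classical, and their sources are indicated where they occur.

Scalars are complex, $\|\cdot\|_p$ is the norm of $L^p[0,1]$, and $|E|$ is the Lebesgue measure of $E$. The constants implied by $\lesssim$ and $\simeq$ may depend on $p$ and on the generating function.

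\section{Preliminaries and auxiliary results}

\subsection{Three classical facts}
The \emph{Paley function} of $x\in L^1_0$, with Haar expansion $\sum_n\xi_nh_n$, is
$$
Px=\Bigl(\sum_{n\ge1}|\xi_n|^2\chi_{I_n}\Bigr)^{1/2}.
$$
By orthogonality, $\|Px\|_2=\|x\|_2$. For $1<p<\infty$ the Haar system is an unconditional basis of $L^p_0$, and Paley's inequality holds (see \cite[Chapter 1]{M}):
\begin{equation}\label{paley}
\|Px\|_p\simeq\|x\|_p,\qquad x\in L^p_0 .
\end{equation}

The other two facts are needed only for Theorem~\ref{t.2}. Khintchine's inequality \cite[Theorem 2.b.3]{LT} gives an absolute constant $K$ such that
\begin{equation}\label{khin}
\Bigl(\sum_{k=0}^{N-1}|a_k|^2\Bigr)^{1/2}\le K\,\mathbb E\Bigl|\sum_{k=0}^{N-1}\varepsilon_ka_k\Bigr|,\qquad a_k\in\mathbb C,
\end{equation}
where $\mathbb E$ is the average over all signs $\varepsilon_k=\pm1$. Birkhoff's ergodic theorem for the doubling map \cite[Chapter 1]{W} states that, for measurable $\phi\ge0$,
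\begin{equation}\label{birk}
\frac1N\sum_{k=0}^{N-1}\phi(2^kt\bmod 1)\longrightarrow\int_0^1\phi\qquad\text{for a.e. }t.
\end{equation}
The integral may be infinite; that case follows by truncating $\phi$.

\subsection{The operator $T_f$}
We use the operator formulation of the problem from \cite{T,AT2018,AT}. A \emph{Haar polynomial} is a finite linear combination of the $h_n$, $n\ge1$. For $f\in L^1_0$, define $T_f$ on Haar polynomials by $T_fh_n=f_n$. Every product $U_nU_l$ equals some $U_s$, so
$$
T_fU_nh_l=T_fh_s=U_sf=U_nT_fh_l .
$$
Thus $T_f$ commutes with every $U_n$.

We call $T_f$ \emph{bounded on $L^p$} if $\|T_fx\|_p\lesssim\|x\|_p$ for Haar polynomials $x$. In that case $f=T_fh\in L^p$, and $T_f$ extends continuously to $L^p_0$. The extension, denoted by the same symbol, still commutes with every $U_n$.

\begin{lemma}\label{l.1}
Let $1<p<\infty$ and $f\in L^p_0$. Then $\{f_n\}$ is a basis in $L^p$ equivalent to the Haar system if and only if there is $g\in L^p_0$ such that $T_f$ and $T_g$ are bounded on $L^p$ and $T_fg=T_gf=h$.
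\end{lemma}

\begin{proof}
The first property says that $T_f$ is an automorphism of $L^p_0$. If it holds, put $g=T_f^{-1}h$. Then $T_fU_ng=U_nh=h_n$ for all $n$, so $T_f^{-1}=T_g$. Conversely, for $g$ as in the statement, $T_fT_gh_n=U_nT_fg=h_n$, and likewise $T_gT_fh_n=h_n$.
\end{proof}

\subsection{First-order chaoses}
If $f=\sum_kc_kh_{2^k}$, then
\begin{equation}\label{chain}
f_n=\sum_{k\ge0}c_kh_{2^kn},\qquad n\ge1 .
\end{equation}
The next lemma is known (see \cite{An,AT2018,AT}). We include its proof.

\begin{lemma}\label{l.2}
Let $1<p<\infty$. The map $u\mapsto\hat u$ is an isomorphism of $X_1^p$ onto $A_p$. If $f\in X_1^p$, then $\widehat{T_fu}=\hat f\hat u$ for all Haar polynomials $u\in X_1^p$. If $T_f$ is bounded on $X_1^p$, this identity holds for all $u\in X_1^p$.
\end{lemma}

\begin{proof}
Let $u=\sum_ka_kh_{2^k}$ be a finite sum, and put $R=2^{-1/p}$. On $(2^{-k-1},2^{-k}]$ we have $|a_k|\le Pu\le\sum_{j=0}^k|a_{k-j}|$. By the triangle inequality,
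$$
R\|\hat u\|_{A_p}\le\|Pu\|_p\le\sum_{j\ge0}\Bigl(\sum_{k\ge j}2^{-k-1}|a_{k-j}|^p\Bigr)^{1/p}=\frac R{1-R}\|\hat u\|_{A_p}.
$$
The first assertion follows from \eqref{paley} and density. The identity follows from \eqref{chain} for polynomials, and it passes to limits coefficient by coefficient.
\end{proof}

\section{Case $p\ge2$}

The following proposition is the substance of Theorem~\ref{t.1}. The telescoping in its proof is a standard method for moment inequalities of Rosenthal--Burkholder type; compare \cite{R,B,H}.

\begin{propos}\label{p.1}
Let $2\le p<\infty$ and $f\in X_1^p$. If $\hat f\in M_p$, then $T_f$ is bounded on $L^p$.
\end{propos}

\begin{proof}
First, $\hat f\in M_2$. For $p=2$ this is the hypothesis. For $p>2$ we have $|c_k|\lesssim2^{k/p}$, so $\sum_k|c_k|2^{-k/2}<\infty$, and multiplication by $z^k$ has norm $2^{-k/2}$ on $A_2$.

By Lemma~\ref{l.2} and \eqref{paley}, after multiplying $f$ by a small positive constant we may therefore assume that
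\begin{equation}\label{one}
\|PT_fu\|_2\le\|Pu\|_2\qquad\text{and}\qquad\|PT_fu\|_p\le\|Pu\|_p
\end{equation}
for every finite linear combination $u$ of $h_1,h_2,h_4,\dots$. The operator $U_m$ commutes with $P$ and $T_f$, and it multiplies each of these norms by a constant. Hence \eqref{one} also holds for finite linear combinations of $h_m,h_{2m},h_{4m},\dots$.

For the rest of the proof, $l$ and $m$ denote odd positive integers. Write a Haar polynomial $x=\sum_n\xi_nh_n$ as the finite sum of its parts $x^{(m)}=\sum_k\xi_{2^km}h_{2^km}$, and put
$$
a_m=(Px^{(m)})^2,\qquad b_m=(PT_fx^{(m)})^2,\qquad r=p/2\ge1 .
$$
By \eqref{chain}, the expansion of $T_fx^{(m)}$ involves only the functions $h_{2^km}$, $k\ge0$. So $a_m$ and $b_m$ vanish outside $I_m$, and
$$
A:=\sum_ma_m=(Px)^2,\qquad B:=\sum_mb_m=(PT_fx)^2 .
$$
Note that $B\in L^r$. Inequalities \eqref{one} read $\int b_m\le\int a_m$ and $\int b_m^r\le\int a_m^r$.

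\emph{The partial sum $B_m=\sum_{l<m}b_l$ is constant on $I_m$.} Indeed, let $l<m$. The dyadic intervals containing $I_{2^kl}$ have indices $\lfloor2^{k-i}l\rfloor$, $i\ge0$. Each of these is even or at most $l$, so none equals $m$. Thus $I_{2^kl}$ either contains $I_m$ or is disjoint from it, which proves the claim. Consequently,
$$
\int B_m^{r-1}b_m\le\int B_m^{r-1}a_m
$$
(when $r=1$, zeroth powers are read as $1$).

For $s,t\ge0$ the mean value theorem gives $(s+t)^r-s^r\le C(s^{r-1}t+t^r)$, where $C=r2^{r-1}$. Therefore
\begin{align*}
\int B^r&=\sum_m\int\bigl((B_m+b_m)^r-B_m^r\bigr)
\le C\sum_m\int\bigl(B_m^{r-1}b_m+b_m^r\bigr)\\
&\le C\sum_m\int\bigl(B_m^{r-1}a_m+a_m^r\bigr)
\le C\int\bigl(B^{r-1}A+A^r\bigr).
\end{align*}
If $\|B\|_r>\|A\|_r$, H\"older's inequality bounds the last expression by $2C\|B\|_r^{r-1}\|A\|_r$. So in any case $\|B\|_r\le2C\|A\|_r$. By \eqref{paley}, $\|T_fx\|_p\lesssim\|x\|_p$.
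\end{proof}

\section{Case $p<2$}

In this section $f$ is any function in $L^1_0$. The first proposition combines random signs with an ergodic map that commutes with the operator. This idea goes back to the maximal principles of Stein \cite{St} and Sawyer \cite{Sa}. A related theorem of Johnson and Jones \cite{JJ} says that every bounded operator on $L^p$ becomes bounded on $L^2$ after a change of density. Here no change of density is needed.

\begin{propos}\label{p.2}
If $\|T_fx\|_1\le C\|x\|_2$ for all Haar polynomials $x$, then $T_f$ is bounded on $L^2$. In particular, $f\in L^2$.
\end{propos}

\begin{proof}
Let $W=U_2+U_3$, so that $Wx(t)=x(2t\bmod1)$ a.e. This operator preserves $L^2$-norms, maps Haar polynomials to Haar polynomials, and commutes with $T_f$. For a Haar polynomial $x$, inequality \eqref{khin} gives
\begin{align*}
\int\Bigl(\sum_{k=0}^{N-1}|W^kT_fx|^2\Bigr)^{1/2}
&\le K\,\mathbb E\Bigl\|T_f\sum_{k=0}^{N-1}\varepsilon_kW^kx\Bigr\|_1\\
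&\le KC\Bigl(\mathbb E\Bigl\|\sum_{k=0}^{N-1}\varepsilon_kW^kx\Bigr\|_2^2\Bigr)^{1/2}
=KC\sqrt N\,\|x\|_2 .
\end{align*}
Divide by $\sqrt N$. By \eqref{birk}, the integrand on the left then tends a.e. to the constant $\|T_fx\|_2\in[0,\infty]$. Fatou's lemma yields $\|T_fx\|_2\le KC\|x\|_2$.
\end{proof}

That boundedness of $T_f$ descends from $L^2$ to smaller exponents is known from \cite{AT2018}. We prove it by the stopping argument of Burkholder and Gundy \cite{BG}.

\begin{propos}\label{p.3}
Suppose that $T_f$ is bounded on $L^2$, with norm $M$. Then, for $1\le p<2$ and every Haar polynomial $x$,
$$
\|PT_fx\|_p^p\le\Bigl(1+\frac{2M^2}{2-p}\Bigr)\|Px\|_p^p .
$$
Hence $T_f$ is bounded on $L^p$ for $1<p<2$.
\end{propos}

\begin{proof}
Fix $\lambda>0$. Let $x'$ be the sum of those terms $\xi_nh_n$ of $x$ for which $\sum_{j:\,I_j\supseteq I_n}|\xi_j|^2\le\lambda^2$. At each point, this condition for the smallest retained interval containing the point shows that $Px'\le\lambda$. Thus $Px'\le\min(Px,\lambda)$.

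For every discarded term, $I_n\subset\{Px>\lambda\}$. The Haar expansion of $f_n$ involves only subintervals of $I_n$, so $PT_fx=PT_fx'$ outside $\{Px>\lambda\}$. Since $\|PT_fx'\|_2\le M\|Px'\|_2$, Chebyshev's inequality gives
$$
|\{PT_fx>\lambda\}|\le|\{Px>\lambda\}|+\frac{M^2}{\lambda^2}\int\min(Px,\lambda)^2 .
$$
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$, using
$$
\int_0^\infty p\lambda^{p-3}\min(s,\lambda)^2\,d\lambda=\frac{2s^p}{2-p},\qquad s\ge0 .
$$
This proves the inequality. The last assertion follows from \eqref{paley}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t.1}]
$(i)\Rightarrow(ii)$. The coordinate projection of $L^p_0$ onto $X_d^p$ is bounded by \eqref{paley}. It commutes with $T_f$ by \eqref{chain}, because $n$ and $2^kn$ have the same number of binary ones. Hence it also commutes with $T_f^{-1}$, and $T_f$ restricts to an automorphism of $X_d^p$.

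$(ii)\Rightarrow(iii)$. Take $d=1$.

$(iii)\Rightarrow(iv)$. As $T_f$ is an automorphism of $X_1^p$, Lemma~\ref{l.2} gives $\hat fA_p=A_p$. Since $1\in A_p$, the function $\hat f$ has no zeros in the disk $|z|<2^{-1/p}$, and both $\hat f$ and $1/\hat f$ multiply $A_p$ into itself.

$(iv)\Rightarrow(i)$. Since $M_p\subset A_p$, Lemma~\ref{l.2} provides $g\in X_1^p$ with $\hat g=1/\hat f$. By Proposition~\ref{p.1}, $T_f$ and $T_g$ are bounded on $L^p$. By Lemma~\ref{l.2}, $T_fg$ and $T_gf$ have symbol $1$, so both equal $h$. Now apply Lemma~\ref{l.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.2}]
Only $(a)\Rightarrow(b)$ needs proof. Take $p$ from $(a)$ and $g$ from Lemma~\ref{l.1}. For Haar polynomials $x$,
$$
\|T_fx\|_1\le\|T_fx\|_p\lesssim\|x\|_p\le\|x\|_2,
$$
and the same is true of $T_g$. By Propositions~\ref{p.2} and \ref{p.3}, we have $f,g\in L^2$, and both operators are bounded on $L^q$ for every $1<q\le2$. The extensions for different exponents agree on $L^2_0$, since Haar polynomials are dense there. So the identities $T_fg=T_gf=h$ hold for every such $q$, and Lemma~\ref{l.1} gives $(b)$.
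\end{proof}

\section{Final remarks and an example}

\begin{remark}
The proof of Theorem~\ref{t.2} also covers the dyadic Hardy space $H^1_d=\{x\in L^1_0:Px\in L^1\}$, normed by $\|Px\|_1$. Lemma~\ref{l.1} holds there with the same proof, and Proposition~\ref{p.3} includes $p=1$. Proposition~\ref{p.2} applies because $\|x\|_1\lesssim\|Px\|_1\le\|x\|_2$, where the first inequality is due to Davis \cite{D}. Thus, for every $f\in L^1_0$, conditions $(a)$ and $(b)$ hold if and only if $\{f_n\}$ is a basis of $H^1_d$ equivalent to the Haar system. The opposite endpoint, dyadic $BMO$, is treated in \cite{AT} by a separate argument, which we do not revisit.
\end{remark}

\begin{remark}
Let $1<p<\infty$, $f\in X_1^p$ and $\hat f,1/\hat f\in M_p$. By Lemma~\ref{l.2}, $T_f$ is an automorphism of $X_1^p$. For fixed $d$, the intervals $I_m$ with $m\in N_d$ odd are pairwise disjoint: if $I_m\subsetneq I_l$ and $m$ is odd, then $m$ has more binary ones than $l$. So $X_d^p$ is the $\ell^p$-sum of the corresponding spaces $U_mX_1^p$, and $T_f$ is an automorphism of $X_d^p$ as well. Every $x\in L^p_0$ is the sum of its components in the spaces $X_d^p$, and each component can be expanded in the basis $\{f_n\}_{n\in N_d}$. This is the ``basis in chaoses'' property of \cite[Theorem 4]{AT}.
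\end{remark}

\begin{example}
In \cite{AT} the word ``basis'' is implicit in the statement of Theorem~2 and explicit in the corollary from which that theorem is deduced. It cannot be dropped. Let $1<p<2$, $R=2^{-1/p}$ and $f=h_2-Rh$. The map $h_n\mapsto h_{2n}$ multiplies $L^2$-norms by $2^{-1/2}>R$, so
$$
(2^{-1/2}-R)\|x\|_2\le\|T_fx\|_2\le(2^{-1/2}+R)\|x\|_2 .
$$
Thus in $L^2$ the system $\{f_n\}$ is a basic sequence equivalent to the Haar system. This fails in $L^p$. Indeed, the polynomial $\sum_{k=0}^{N-1}(z/R)^k$ has norm $N^{1/p}$ in $A_p$, while its product with $\hat f(z)=z-R$ is $R((z/R)^N-1)$, of norm $1$. By Lemma~\ref{l.2}, $T_f$ is not bounded below on $X_1^p$.
\end{example}

\begin{thebibliography}{99}

\bibitem{An} A.~D. Andrew, \emph{A remark on generalized Haar systems in $L_p$, $1<p<\infty$}, Pacific J. Math. \textbf{82} (1979), no.~2.

\bibitem{AT2018} S.~V. Astashkin and P.~A. Terekhin, \emph{Sequences of dilations and translations in function spaces}, J. Math. Anal. Appl. \textbf{457} (2018), 645--671.

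\bibitem{AT} S.~V. Astashkin and P.~A. Terekhin, \emph{Sequences of dilations and translations equivalent to the Haar system in $L^p$-spaces}, J. Approx. Theory \textbf{274} (2022), 105672. Theorem numbers refer to arXiv:2005.04648.

\bibitem{B} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{BG} D.~L. Burkholder and R.~F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970), 249--304.

\bibitem{D} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. \textbf{8} (1970), 187--190.

\bibitem{H} P. Hitczenko, \emph{Comparison of moments for tangent sequences of random variables}, Probab. Theory Related Fields \textbf{78} (1988), 223--230.

\bibitem{JJ} W.~B. Johnson and L. Jones, \emph{Every $L_p$ operator is an $L_2$ operator}, Proc. Amer. Math. Soc. \textbf{72} (1978), 309--312.

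\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, Berlin, 1977.

\bibitem{M} P.~F.~X. M\"uller, \emph{Isomorphisms between $H^1$ Spaces}, Birkh\"auser, Basel, 2005.

\bibitem{R} H.~P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{Sa} S. Sawyer, \emph{Maximal inequalities of weak type}, Ann. of Math. (2) \textbf{84} (1966), 157--174.

\bibitem{St} E.~M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. (2) \textbf{74} (1961), 140--170.

\bibitem{T} P.~A. Terekhin, \emph{Multishifts in Hilbert spaces}, Funct. Anal. Appl. \textbf{39} (2005), 57--67.

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, New York, 1982.

\end{thebibliography}

\end{document}
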